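\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rc}{\operatorname{Rc}^H}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Cartan--Hadamard theorem for almost qc-Einstein manifolds]
{A short proof of the Cartan--Hadamard theorem for almost qc-Einstein manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hladky's theorem that a complete almost qc-Einstein manifold with non-positive horizontal sectional curvature is covered by $\R^{h+3}$ or $\R^h\times S^3$, according to its type. The proof also shows that such a manifold is qc-Einstein, and that in the first case the cover is the quaternionic Heisenberg group.
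\end{abstract}

\maketitle

\section{Introduction}

Quaternionic contact (qc) geometry began with Biquard's work \cite{Biquard} on asymptotically symmetric Einstein metrics. A qc manifold has a horizontal distribution of rank $h$ and codimension three, together with a canonical connection \cite{Biquard,Duchemin}. Ivanov, Minchev and Vassilev \cite{IMV} expressed its horizontal Ricci operator through the torsion, and studied the qc-Einstein manifolds, for which this operator is scalar (see also \cite{IMV2}).

Hladky \cite{Hladky} considered the almost qc-Einstein manifolds, whose scalar curvature is constant and whose Ricci operator commutes with the quaternionic structure. His paper culminates in a Cartan--Hadamard theorem. If such a manifold is complete and has non-positive horizontal sectional curvatures, then its universal cover is $\R^{h+3}$ or $\R^h\times S^3$, and the torsion decides which. His proof computes the vertical curvature and compares the Biquard connection with a family of Levi-Civita connections, to show that the vertical leaves have non-negative Ricci curvature. It identifies the universal cover of the leaves by theorems of Reinhart \cite{Reinhart}, Myers, Aubin \cite{Aubin}, Hamilton \cite{Hamilton} (or Perelman) and Zhu \cite{Zhu}. It then applies Hebda's Cartan--Hadamard theorem for Riemannian foliations \cite{Hebda}.

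The proof given here needs none of these steps. The torsion of an almost qc-Einstein manifold is described by a constant $\tau$ and a trace-free symmetric operator $u$. We observe that, by the first Bianchi identity,
\[ 2u^2+\tau u \quad\text{is a scalar operator at each point.} \]
It follows that the Ricci operator is indefinite wherever $u\neq0$, so the curvature hypothesis forces $u\equiv0$. If $\tau=0$, the connection is then flat. If $\tau\ne0$, a leaf is covered by $\mathrm{SU}(2)$, and the textbook proof of the Cartan--Hadamard theorem works with this compact leaf in place of a point.

The component of the Bianchi identity that we use is known. It is a special case of a formula of Ivanov and Vassilev \cite[Theorem 3.1]{IV}, and its traces are used in \cite[Section 2]{Hladky}. The quadratic equation for $u$ and the resulting rigidity appear to be new. Our Jacobi field computation goes back to Heintze and Karcher \cite{HK}, and in the form used here it is due to Baudoin \cite{Baudoin}. He applies it to prove a Cartan--Hadamard theorem for foliations with closed leaves, trivial holonomy and simply connected leaf space. None of these is assumed here.

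In section 2, we recall the definitions and the standard torsion formulas, which are also the starting point of \cite{Hladky}. In section 3, we show that $u$ vanishes. In section 4, we construct the covering and prove the theorem. The Bonnet--Myers theorem of \cite[Section 4]{Hladky} is an independent result and is not treated.

\section{Basic properties of the Biquard connection}

In this section, we fix notation and state everything that we take from qc geometry. The normalizations are those of \cite{Hladky}, and all manifolds are connected.

\begin{definition}
A qc manifold is a manifold $M$ of dimension $h+3$, where $h=4n$, with a distribution $H$ of rank $h$ and an inner product on $H$, subject to the following condition. Locally, $H$ is the common kernel of $1$-forms $\eta^1,\eta^2,\eta^3$ for which the operators $J_a$ on $H$ given by $\ip{J_aX}{Y}=d\eta^a(X,Y)$ satisfy
\[ J_1^2=J_2^2=J_3^2=J_1J_2J_3=-1. \]
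\end{definition}

The triple $(\eta^a)$ is determined up to the action of $\mathrm{SO}(3)$. When $h=4$ we assume, as in \cite{Hladky}, Duchemin's condition \cite{Duchemin} for the existence of the Biquard connection.

Let $\nabla$ be the Biquard connection and $V$ the associated complement to $H$. Let $U_1,U_2,U_3$ be the frame of $V$ dual to $\eta^1,\eta^2,\eta^3$. Declaring this frame to be orthonormal and orthogonal to $H$ gives a Riemannian metric $g$, and $M$ is called complete if $g$ is. We write $T$ for the torsion of $\nabla$ and $R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$ for its curvature. The letters $X,Y$ denote horizontal vectors. The horizontal sectional curvatures are the numbers $K(X,Y)=\ip{R(X,Y)Y}{X}$ with $X,Y$ orthonormal. The Ricci operator is defined by $\ip{\Rc X}{Y}=\sum_i\ip{R(E_i,X)Y}{E_i}$, where $(E_i)$ is an orthonormal frame of $H$.

\begin{theorem}[\cite{Biquard,Duchemin,IMV}]\label{T:basic}
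On a qc manifold, the following hold.
\begin{enumerate}
\item The bundles $H$ and $V$, the metric $g$, and the bundle map $V\to\End(H)$ given by $U_a\mapsto J_a$ are parallel.
\item There are a function $\tau$ and trace-free symmetric operators $T^0$ and $u$ on $H$, with $\sum_aJ_aT^0J_a=T^0$ and $uJ_a=J_au$, such that
\begin{align*}
T(X,Y)&=\textstyle\sum_a\ip{J_aX}{Y}U_a,\\
T(U_a,X)&=\tfrac14[J_a,T^0]X+J_auX,\\
T(U_a,U_b)&=-\tau U_c-[U_a,U_b]_H,
\end{align*}
where $(a,b,c)$ is any cyclic permutation of $(1,2,3)$.
\item $\Rc=(n+2)\tau+(n+1)T^0+(2n+5)u$.
\item If $T^0\equiv0$ and $\tau$ is constant, then $V$ is integrable.
\end{enumerate}
\end{theorem}

Parts (1)--(3) are collected in \cite[Section 2]{IV} and \cite[Section 2]{IMV2}. Our $U_a,T^0,u,\tau$ are twice the $\xi_a,T^0,U,S$ of the latter paper. Part (4) is the consequence of \cite[Theorem 4.8]{IMV} that is quoted in \cite[Section 5]{Hladky}. It can be read off from the explicit formulas in \cite{IV}. There, Proposition 2.5 gives the horizontal divergence of $u$ as a linear expression in $\nabla T^0$ and $d\tau$, and Theorems 2.4 and 3.1 give $[U_a,U_b]_H$ as a linear expression in these three quantities.

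\begin{definition}
A qc manifold is almost qc-Einstein, or aqc-Einstein, if $\operatorname{tr}\Rc$ is constant and $\Rc$ commutes with each $J_a$.
\end{definition}

On such a manifold, part (3) shows that $\tau$ is constant and that $T^0$ commutes with each $J_a$. Hence $T^0=\sum_aJ_aT^0J_a=-3T^0$, and so $T^0=0$. By part (4), $V$ is tangent to a foliation, and the torsion reduces to
\begin{equation}\label{E:tor}
\begin{gathered}
T(X,Y)=\textstyle\sum_a\ip{J_aX}{Y}U_a,\\
T(U_a,X)=J_auX,\qquad T(U_a,U_b)=-\tau U_c.
\end{gathered}
\end{equation}
The function $\overline{\mathcal T}$ of \cite{Hladky} is $\|J_1u\|=\|u\|$, so the two types defined there are as follows.

\begin{definition}\label{D:type}
An aqc-Einstein manifold is of noncompact type if $\tau=0$, the infimum of $\|u\|$ on each leaf is zero, and $u$ vanishes on each compact leaf. In all other cases it is of compact type.
\end{definition}

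We shall use the first Bianchi identity in the form
\begin{equation}\label{E:Bianchi}
\mathscr C\,R(A,B)C=\mathscr C\,\big(T(T(A,B),C)+(\nabla_AT)(B,C)\big),
\end{equation}
where $\mathscr C$ is the cyclic sum over $A,B,C$. It holds for every linear connection \cite[Chapter III]{KN}.

\section{Rigidity of almost qc-Einstein manifolds}

In this section, $M$ is aqc-Einstein. The arguments are pointwise and do not use completeness.

\begin{lemma}\label{L:quad}
At each point of $M$, the operator $2u^2+\tau u$ is a multiple of the identity.
\end{lemma}

\begin{proof}
Apply \eqref{E:Bianchi} to $(U_1,U_2,X)$ and take horizontal parts. The terms $R(U_2,X)U_1$, $R(X,U_1)U_2$ and $(\nabla_XT)(U_1,U_2)$ are vertical and drop out. By \eqref{E:tor} and Theorem \ref{T:basic}(1), we have $(\nabla_AT)(U_a,X)=J_a(\nabla_Au)X$ and
\begin{gather*}
T(T(U_1,U_2),X)=-\tau J_3uX,\\
T(T(U_2,X),U_1)=T(T(X,U_1),U_2)=-J_3u^2X.
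\end{gather*}
Therefore
\begin{equation}\label{E:R12}
R(U_1,U_2)|_H=-J_1\nabla_{U_2}u+J_2\nabla_{U_1}u-J_3(2u^2+\tau u).
\end{equation}

Let $\Psi\subset\End(H)$ consist of the operators commuting with every $J_a$. This subbundle is parallel, so it contains the covariant derivatives of $u$ as well as $2u^2+\tau u$. The sum $\Psi+J_1\Psi+J_2\Psi+J_3\Psi$ is direct, because conjugation by $J_1$ and by $J_2$ acts on the four summands with four different pairs of signs. Since $\nabla$ preserves the metric and the span of the $J_a$, the left side of \eqref{E:R12} lies in
\[ \mathfrak{sp}_n\oplus\mathfrak{sp}_1\subset\Psi\oplus\R J_1\oplus\R J_2\oplus\R J_3. \]
Comparing the components in $J_3\Psi$ proves the lemma.
\end{proof}

\begin{corollary}\label{C:rigid}
At a point where $u\neq0$, the operator $\Rc$ has both a positive and a negative eigenvalue.
\end{corollary}

\begin{proof}
Since $u$ is symmetric, trace-free and non-zero, it has eigenvalues $\alpha>0>\beta$. Lemma \ref{L:quad} gives $2\alpha^2+\tau\alpha=2\beta^2+\tau\beta$, that is, $\tau=-2(\alpha+\beta)$. The corresponding eigenvalues of $\Rc=(n+2)\tau+(2n+5)u$ are then
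\[ \alpha-2(n+2)\beta>0\qquad\text{and}\qquad\beta-2(n+2)\alpha<0.\qedhere \]
\end{proof}

When $u\equiv0$, the manifold is qc-Einstein. The following properties of its curvature are known (compare \cite{IMV2} and \cite[Section 2]{Baudoin}), and we include the proof.

\begin{lemma}\label{L:flat}
Suppose that $u\equiv0$. Then $R(U,\cdot)=0$ for all $U\in V$. If in addition all horizontal sectional curvatures vanish, then $R=0$.
\end{lemma}

\begin{proof}
By \eqref{E:tor}, $T$ takes values in the parallel bundle $V$, so the right side of \eqref{E:Bianchi} is vertical. Thus the tensor
\[ Q(A,B,C,D)=\ip{R(A,B)C}{D_H}=\ip{R(A,B)C_H}{D_H} \]
has zero cyclic sum in $A,B,C$. It is also skew in $A,B$ and in $C,D$, so it is an algebraic curvature tensor. In particular $Q(A,B,C,D)=Q(C,D,A,B)$, and hence $Q$ vanishes as soon as any argument is vertical. If the horizontal sectional curvatures vanish, then $Q=0$ by polarization.

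This proves both claims for the action of $R$ on $H$. Since $V$ embeds in $\End(H)$ by a parallel map, $R(A,B)$ vanishes on $V$ whenever it vanishes on $H$.
\end{proof}

\section{The aqc-Cartan--Hadamard theorem}

In this section, we pass to the global statement, using two classical facts.
\begin{itemize}
\item[(A)] Suppose that a simply connected manifold has a global frame whose constant linear combinations are complete vector fields and form a Lie algebra $\mathfrak g$. Then it is diffeomorphic to the simply connected Lie group of $\mathfrak g$, in such a way that the frame becomes left-invariant \cite{Palais}.
\item[(B)] A local isometry from a complete Riemannian manifold to a connected Riemannian manifold is a covering map \cite[Chapter IV]{KN}.
\end{itemize}

Geodesics and $\exp$ always refer to $\nabla$. As $g$, $H$ and $V$ are parallel, a geodesic has constant speed, and it stays horizontal or vertical if it starts so. In particular, geodesics are defined for all time when $M$ is complete.

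\begin{lemma}\label{L:exp}
Let $M$ be a complete aqc-Einstein manifold with $u\equiv0$ and non-positive horizontal sectional curvatures, and let $L$ be the universal cover of a leaf. Then there is a local diffeomorphism $\Phi\colon L\times\R^h\to M$ such that $|d\Phi(\xi,w)|\geq|w|$ for every tangent vector $(\xi,w)$.
\end{lemma}

\begin{proof}
Let $\iota\colon L\to M$ be the natural immersion. By Lemma \ref{L:flat}, the connection on $\iota^*TM$ is flat, so $\iota^*H$ has a parallel orthonormal frame $E_1,\dots,E_h$. Set
\[ \Phi(q,v)=\exp_{\iota(q)}\Big(\sum_iv_iE_i(q)\Big). \]
Take a curve $(q(s),v(s))$ with initial velocity $(\xi,w)$, and consider the family of horizontal geodesics $F(s,t)=\Phi(q(s),tv(s))$. Put $Z=\partial_tF$ and write $\partial_sF=X+U$, with $X$ horizontal and $U$ vertical. Since $\nabla_tZ=0$, equation \eqref{E:tor} and Lemma \ref{L:flat} give
\[ \nabla_t(X+U)-\nabla_sZ=T(Z,X),\qquad \nabla_t\nabla_sZ=R(Z,X)Z. \]
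The horizontal part of the first equation is $\nabla_tX=\nabla_sZ$. Hence at $s=0$, with a prime denoting $\nabla_t$,
\[ X''=R(Z,X)Z,\qquad U'=T(Z,X). \]
The initial values are $X(0)=0$, $X'(0)=\sum_iw_iE_i$ and $U(0)=d\iota(\xi)$, and we have $d\Phi(\xi,w)=X(1)+U(1)$.

If $w=0$, then $X\equiv0$ and $U$ is parallel, so $|d\Phi(\xi,0)|=|d\iota(\xi)|$. If $w\neq0$, then $f=|X|$ vanishes at $0$ with right derivative $|w|$. Wherever $f>0$,
\[ ff''=-\ip{R(X,Z)Z}{X}+|X'|^2-(f')^2\geq0 \]
by the curvature hypothesis and the Cauchy--Schwarz inequality. So $f(t)\geq t|w|$ for as long as $f$ remains positive, and therefore for all $t>0$. Thus $|d\Phi(\xi,w)|\geq f(1)\geq|w|$. Together, the two cases show that $d\Phi$ is injective.
\end{proof}

We can now prove the final theorem of \cite[Section 5]{Hladky}. The last sentence of the statement is additional.

\begin{theorem}\label{T:main}
Let $M$ be a complete aqc-Einstein manifold whose Biquard connection has non-positive horizontal sectional curvatures. If $M$ is of noncompact type, its universal cover is diffeomorphic to $\R^{h+3}$. If $M$ is of compact type, its universal cover is diffeomorphic to $\R^h\times S^3$. Moreover, $M$ is qc-Einstein, and in the first case the universal cover is the quaternionic Heisenberg group.
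\end{theorem}

\begin{proof}
The hypothesis gives $\Rc\leq0$, so $u\equiv0$ by Corollary \ref{C:rigid}. Thus $\Rc=(n+2)\tau$ and $M$ is qc-Einstein. By Definition \ref{D:type}, $M$ is of noncompact type exactly when $\tau=0$.

Suppose that $\tau=0$. Then $\Rc=0$, and since the horizontal sectional curvatures are non-positive, they all vanish. By Lemma \ref{L:flat}, $\nabla$ is flat. An orthonormal frame $E_i,U_a$ at one point therefore extends to a parallel frame on the universal cover $\widetilde M$. Parallel vector fields are complete, because their integral curves are geodesics, and they satisfy $[A,B]=-T(A,B)$. By \eqref{E:tor}, the only non-zero brackets are
\[ [E_i,E_j]=-\sum_a\ip{J_aE_i}{E_j}U_a, \]
and the coefficients are constant by Theorem \ref{T:basic}(1). These are the relations of the quaternionic Heisenberg algebra. By (A), $\widetilde M$ is the corresponding simply connected nilpotent group, which is diffeomorphic to $\R^{h+3}$.

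Suppose that $\tau\neq0$, and let $L$ be the universal cover of a leaf. By Lemma \ref{L:flat}, $\nabla$ is flat along $L$. The same reasoning gives a frame of complete parallel fields $U_1,U_2,U_3$ on $L$, now with $[U_a,U_b]=\tau U_c$. By (A), $L\cong\mathrm{SU}(2)=S^3$. Take $\Phi$ from Lemma \ref{L:exp} and give $L\times\R^h$ the metric $\Phi^*g$. The projection to $\R^h$ does not increase lengths, and $L$ is compact, so every bounded set lies in a compact set. Hence $\Phi^*g$ is complete, and $\Phi$ is a covering map by (B). As $S^3\times\R^h$ is simply connected, it is the universal cover of $M$.
\end{proof}

We end with a remark on the relation to Hebda's theorem, whose hypothesis concerns the transverse curvature of the foliation. On an aqc-Einstein manifold, the transverse Levi-Civita connection is $\nabla_AX-T(A_V,X)$. By \eqref{E:tor}, its sectional curvature on an orthonormal horizontal pair is
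\[ K(X,Y)+\sum_a\ip{J_aX}{Y}\ip{J_auX}{Y}. \]
In the arXiv version of \cite{Hladky}, this curvature is identified with $K(X,Y)$. Corollary \ref{C:rigid} shows that the extra term does vanish under the hypotheses of Theorem \ref{T:main}, and so it also justifies that step of the original argument.

\end{document}
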